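\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Bin}{\mathrm{Bin}}

\title{The One-Shot Crowdfunding Game:\\ A Short Proof by Thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the crowdfunding game of Arieli, Koren and Smorodinsky, privately informed
agents pledge to buy a good of common value, and the pledges bind only if there
are enough of them. We give a short proof of their existence and uniqueness
theorem for symmetric non-trivial equilibria. The proof views the bad state as
the good state with pledges cancelled at random, and it takes no derivatives.
It also determines exactly when an equilibrium exists, and shows that the
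original uniqueness claim has three knife-edge exceptions and no others. The
large-market values of correctness and participation follow, in corrected form.
\end{abstract}

\section{Introduction}

An all-or-nothing crowdfunding campaign charges its backers only if it meets its
goal. A backer who doubts the product is thus partly insured by the rest of the
crowd, since she pays only when many others have also pledged. The more people
rely on this insurance, the less a successful campaign says about the product.

Arieli, Koren and Smorodinsky \cite{AKS}, henceforth AKS, model this tension as a
simultaneous-move game. Each of $n$ players sees a binary signal about the value
of a product and decides whether to contribute at a price $\tau$. The product is
supplied if at least $B$ players contribute. Theorem~1 of AKS, on which the rest
of their analysis depends, makes two assertions:
\begin{enumerate}
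\item[(1)] every such game has at most one symmetric equilibrium in which the
product is supplied with positive probability;
\item[(2)] if $B_n/n\to q\in(0,1]$, there is exactly one for all large $n$.
\end{enumerate}
The purpose of this paper is to derive that theorem directly from the fact that
the insurance weakens with use.

\subsection{Main findings}

The pledges in the bad state can be generated by taking the pledges in the good
state and cancelling each one at random. A player's best reply then depends on a
single number: the probability that a campaign which met its goal still meets it
after the cancellations. When the crowd is more eager, there are more pledges to
spare and each is no more likely to be cancelled, so this probability rises. We
draw three conclusions.

\begin{itemize}
\item Assertion (1) holds except at three explicit pairs $(B,\tau)$. At those
pairs it is false, because the game has a continuum of equilibria.
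\item Away from those pairs, an equilibrium exists if and only if the price is
below the expected value of the product given $B$ good signals. Hence assertion
(2) holds as stated, and needs only $B_n\to\infty$.
\item The large-market limits of the two performance indices of AKS have short
derivations too. Their formula for correctness is valid at a non-cheap price
exactly when $\tau\ge1-p$, where $p$ is the signal accuracy. Their formulas for
participation also need a correction, which we supply.
\end{itemize}

\subsection{Related Literature}

The game first appeared in \cite{AKS17}, with a uniform prior and a fixed price.
The proof of the general theorem in \cite{AKS} establishes a single-crossing
proposition for each of the two signals by differentiating binomial tails. It
combines these in a case analysis, and obtains existence from the incomplete beta
integral and L'H\^opital's rule. Here one identity, equation~\eqref{eq:thin},
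replaces both propositions and the limit computation. Two ideas are taken from
\cite{AKS}, and proved again below. One is that low-signal players contribute
only if high-signal players surely do (their Lemma~2). The other is that
existence is governed by the limit of a ratio of success probabilities (their
Lemma~4).

The journal article \cite{AKS24} extends the model to endogenous prices and
welfare. Amir, Hoter and Koren \cite{AHK} test the model experimentally, and
restate Theorem~1 without exceptions. Brown and Davies \cite{BD}, who call the
insurance effect a loser's blessing, and Ellman and Hurkens \cite{EH} study
related models in which investors choose whether to become informed. We have not
examined the proofs in \cite{AKS24,BD,EH}. Our comparisons, corrections and
theorem numbers all refer to the arXiv text \cite{AKS}.

The tools are classical. Deducing uniqueness from the monotonicity of a
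likelihood ratio is familiar from jury voting, as in Duggan and Martinelli
\cite{DM}. Binomial thinning is standard. So is the monotonicity of a conditioned
binomial in its success probability (see, for example, \cite{BBKM,PR}), which we
prove by Chebyshev's covariance argument. Our contribution is to combine the last
two facts in this game. No result from these papers is assumed.

Section~\ref{sec:model} defines the game and states the main theorem.
Section~\ref{sec:large} treats large markets, and Section~\ref{sec:conc}
concludes. The proofs are in Appendix~\ref{sec:proofs}.

\section{The Crowdfunding Game}\label{sec:model}

Fix integers $1\le B\le n$ and numbers $\mu,\tau\in(0,1)$ and
$p\in(\frac12,1)$.\footnote{The case $p=1$ is immediate. If low-signal players
contribute with positive probability, they lose by doing so. If only high-signal
players do, they gain. So following one's signal is the only symmetric
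non-trivial equilibrium.}
In the game $\Gamma(n,B,\mu,p,\tau)$, the product is worth $1$ in state $H$,
which has probability $\mu$, and $0$ in state $L$. Each of the $n$ players
privately observes a signal $s\in\{h,l\}$. The signals are independent given the
state, and $\Pr(h\mid H)=\Pr(l\mid L)=p$. The players decide simultaneously
whether to contribute. Let $C$ be the number who do. If $C\ge B$, each
contributor receives the value of the product minus $\tau$. All other payoffs are
zero.

A symmetric profile is a pair $(\psi,\lambda)\in[0,1]^2$, the probabilities of
contributing after $h$ and after $l$.

\begin{definition}
A profile is \emph{non-trivial} if $\Pr(C\ge B)>0$. Throughout,
\emph{equilibrium} means symmetric non-trivial Bayes--Nash equilibrium.
\end{definition}

Write $p_s=\Pr(H\mid s)$, so that $p_l<p_h$, and let
\[
\tau_B=\frac{\mu p^B}{\mu p^B+(1-\mu)(1-p)^B}
\]
be the probability of $H$ given $B$ signals, all of them high. Thus $\tau_1=p_h$.

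\begin{definition}
The game is \emph{exceptional} if $(B,\tau)$ is one of the pairs $(1,p_l)$,
$(1,p_h)$ and $(n,\tau_n)$.
\end{definition}

\begin{theorem}\label{thm:main}
(1) A game that is not exceptional has exactly one equilibrium if $\tau<\tau_B$,
and none otherwise. An exceptional game has a continuum of equilibria.

(2) Let $1\le B_n\le n$ and $B_n\to\infty$, as happens when
$B_n/n\to q\in(0,1]$. For all $\mu,p,\tau$, the game $\Gamma(n,B_n,\mu,p,\tau)$
has exactly one equilibrium for all sufficiently large $n$.
\end{theorem}

The complete proof is in Appendix~\ref{sec:mainproof}.

\subsection{Performance Measures}

AKS evaluate an equilibrium by its \emph{correctness index} and its
\emph{participation index},
\begin{align*}
\theta(n,B)&=\mu\Pr(C\ge B\mid H)+(1-\mu)\Pr(C<B\mid L),\\
R(n,B)&=E\big[\tfrac Cn\,\mathbf 1\{C\ge B\}\big].
\end{align*}
Both are set to zero if there is no equilibrium. In an exceptional game any
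equilibrium may be selected, and our results do not depend on the choice.

\subsection{The role of $B$}

The cancellation picture explains why only the extreme thresholds are
exceptional. If $B=1$, a contributor meets the goal by herself, so cancellations
among the others do not matter. If $B=n$, a successful campaign never has a
pledge to spare. In both cases the crowd can become more eager while the
insurance stays the same.

\begin{example}
Take $n=B=2$, $\mu=\frac12$, $p=\frac34$ and $\tau=\frac9{10}$. Against an
opponent who plays $(\psi,0)$, contributing yields
\[
\tfrac34\cdot\tfrac1{10}\cdot\tfrac{3\psi}4-\tfrac14\cdot\tfrac9{10}\cdot\tfrac\psi4=0
\ \text{ after } h,\qquad
\tfrac14\cdot\tfrac1{10}\cdot\tfrac{3\psi}4-\tfrac34\cdot\tfrac9{10}\cdot\tfrac\psi4<0
\ \text{ after } l.
\]
So $(\psi,0)$ is an equilibrium for every $\psi\in(0,1]$. This contradicts
Theorem~1(1) and Proposition~2 of \cite{AKS} as they are stated.
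\end{example}

\section{Asymptotic Results}\label{sec:large}

At a cheap price, $\tau<p_l$, everyone contributes, so $\theta=\mu$ and $R=1$.
The next two theorems concern $\tau>p_l$. They treat moderate prices
($\tau<p_h$) and expensive prices ($\tau\ge p_h$) together, and are proved in
Appendix~\ref{sec:largeproof}.

\subsection{Correctness}

\begin{theorem}\label{thm:correct}
Let $\tau>p_l$ and $\theta^*=1-\frac{1-p}{p}\frac{1-\tau}{\tau}\mu$.
\begin{enumerate}
\item[(1)] If $B_n/n\to q\in(1-p,1)$, then $\theta(n,B_n)\to\theta^*$.
\item[(2)] If $\tau\ge1-p$, then $\lim_n\max_B\theta(n,B)=\theta^*$.
\item[(3)] If $\tau<1-p$, then $\lim_n\theta(n,n)>\theta^*$.
\end{enumerate}
\end{theorem}

Theorems 5 and 8 of \cite{AKS} assert the conclusion of (2) without the condition
$\tau\ge1-p$. Part (3) shows that the condition is necessary. Below that price
most funded products are bad in the limit, and unanimity helps by funding fewer
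products of both kinds. For $\mu=\tau=0.1$ and $p=0.75$ we have $\theta^*=0.7$,
while $\theta(n,n)\to0.9-0.2/\sqrt3\approx0.785$.

\subsection{Participation}

\begin{theorem}\label{thm:part}
If $\tau>p_l$, then $\lim_n\max_BR(n,B)=\max\{R_1,R_2\}$, where
\[
R_1=\mu\Big(1+\frac{1-p}{p}\frac{1-\tau}{\tau}\Big),\qquad
R_2=\min\Big\{p\mu+(1-p)(1-\mu),\ \frac{p\mu}{\tau}\Big\}.
\]
\end{theorem}

The value $R_1$ is approached by setting $B/n$ just below $1$, and $R_2$ by
setting it just below $1-p$. Theorem~6 of \cite{AKS} gives $R_1$ at all moderate
prices, but at $(\mu,p,\tau)=(0.1,0.9,0.4)$ we have $R_1=7/60<0.18=R_2$. At the
expensive price $(\mu,p,\tau)=(0.2,0.75,0.5)$, the two expressions in their
Theorem~9 equal $1/4$ and $4/15$, whereas the limit is $0.3$. Their own numerical
table reports $0.298$ for these parameters at $n=1000$ and $B=240$.

\section{Concluding remarks}\label{sec:conc}

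Existence and uniqueness in the crowdfunding game both come from one monotone
function, the probability that a successful campaign survives random
cancellations. Its initial value decides existence, and its flat pieces account
for every failure of uniqueness. Like the original theorem, our results concern
symmetric equilibria only.

\appendix
\section{Missing Proofs}\label{sec:proofs}

A symmetric profile is non-trivial exactly when $(\psi,\lambda)\ne(0,0)$. For
such a profile we use the following notation.
\begin{itemize}
\item $a=p\psi+(1-p)\lambda$ and $b=(1-p)\psi+p\lambda$ are the probabilities
that a player contributes in states $H$ and $L$. Both are positive.
\item $\varphi(u)=\Pr(\Bin(n-1,u)\ge B-1)$ is the probability that a pledge is
collected when each other player contributes with probability $u$. Put
$\rho=\varphi(b)/\varphi(a)$.
\item $\delta=\frac{1-p}{p}<1$ and $r_s=\frac{p_s}{1-p_s}\frac{1-\tau}{\tau}$. By
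Bayes' rule $r_l=\delta^2r_h<r_h$, and $r_h-\delta^{B-1}$ has the sign of
$\tau_B-\tau$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

A player with signal $s$ who contributes expects
$p_s(1-\tau)\varphi(a)-(1-p_s)\tau\varphi(b)$, which has the sign of $r_s-\rho$.
Since $r_l<r_h$, an equilibrium with $\lambda>0$ has $\psi=1$. So we need only
consider the profiles
\[
(\psi,\lambda)=\big(\min\{t,1\},\ \max\{t-1,0\}\big),\qquad 0<t\le2 .
\]
Regard $a$, $b$ and $\rho$ as continuous functions of $t$. Then $t$ is an
equilibrium if and only if
\begin{equation}\label{eq:eq}
\begin{cases}
\rho(t)=r_h&\text{when }0<t<1,\\
r_l\le\rho(t)\le r_h&\text{when }t=1,\\
\rho(t)=r_l&\text{when }1<t<2,\\
\rho(t)\le r_l&\text{when }t=2.
\end{cases}
\end{equation}
In words, the graph of $\rho$ must meet a descending staircase. We show that
$\rho$ ascends.

\begin{lemma}\label{lem:tilt}
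Let $X\sim\Bin(m,a)$ with $0<a<1$, let $0\le k\le m$, and let $g$ be strictly
increasing on $\{k,\dots,m\}$. Then $E[g(X)\mid X\ge k]$ tends to $g(k)$ as
$a\to0$. It is strictly increasing in $a$ if $k<m$, and constant if $k=m$.
\end{lemma}

\begin{proof}
The conditional law has weights proportional to $\binom mjz^j$ for $k\le j\le m$,
where $z=a/(1-a)$. This gives the limit and the case $k=m$. Raising $z$ to $z'$
multiplies the weights by the strictly increasing function $w(j)=(z'/z)^j$. If
$Y,Y'$ are independent draws from the old conditional law, the mean of $g$
changes by
\[
\frac{E[g(Y)w(Y)]}{E\,w(Y)}-E\,g(Y)
=\frac{E\big[(g(Y)-g(Y'))(w(Y)-w(Y'))\big]}{2E\,w(Y)},
\]
which is positive when $k<m$.
\end{proof}

\begin{lemma}\label{lem:rho}
The function $\rho$ is nondecreasing, with $\rho(0+)=\delta^{B-1}$ and
$\rho(2)=1$. For $t<t'$, we have $\rho(t)=\rho(t')$ if and only if either $B=1$,
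or $B=n$ and $t'\le1$.
\end{lemma}

\begin{proof}
If $B=1$ then $\rho\equiv1$, so let $B\ge2$. The rate $a$ increases strictly with
$t$, from $0$ to $1$. The ratio $c=b/a$ equals $\delta$ on $(0,1]$. On $[1,2]$ it
equals $(\delta+\lambda)/(1+\delta\lambda)$, which increases strictly to $1$.

Draw $X\sim\Bin(n-1,a)$ pledges and keep each one independently with probability
$c$. The number kept has law $\Bin(n-1,b)$, and it can reach $B-1$ only if $X$
does. Hence
\begin{equation}\label{eq:thin}
\rho=E\big[g_c(X)\mid X\ge B-1\big],\qquad\text{where }
g_c(j)=\Pr(\Bin(j,c)\ge B-1).
\end{equation}
For $0<c<1$ and $j\ge B-1\ge1$, the tail $g_c(j)$ is less than $1$ and is
strictly increasing in both $j$ and $c$.

Move from $t$ to $t'<2$ by changing first $a$ and then $c$ in \eqref{eq:thin}. By
Lemma~\ref{lem:tilt}, the first change raises $\rho$ if $B<n$ and has no effect
otherwise. The second raises $\rho$ if $t'>1$ and has no effect otherwise. For
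$t'=2$ we have $\rho(t)<1=\rho(2)$. Finally, Lemma~\ref{lem:tilt} gives
$\rho(0+)=g_\delta(B-1)=\delta^{B-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Uniqueness.} Suppose $t<t'$ are both equilibria. Let $s=h$ if $t<1$, and
$s=l$ otherwise. By \eqref{eq:eq}, $\rho(t)\ge r_s\ge\rho(t')$. By
Lemma~\ref{lem:rho}, either $B=1$ and $r_s=1$, or $B=n$, $t'\le1$ and
$r_h=\delta^{n-1}$. These are the exceptional games. Conversely, every
$t\in[1,2]$ satisfies \eqref{eq:eq} when $(B,\tau)=(1,p_l)$, and every
$t\in(0,1]$ does in the other two exceptional games.

\emph{Existence.} Let $\tau<\tau_B$, that is, $\rho(0+)<r_h$. If $\rho(1)>r_h$,
then $\rho$ takes the value $r_h$ in $(0,1)$. If $\rho(1)<r_l$, then either
$\rho$ takes the value $r_l$ in $(1,2)$ or $\rho(2)\le r_l$. Otherwise
$r_l\le\rho(1)\le r_h$. In each case \eqref{eq:eq} has a solution.

Now let $\tau\ge\tau_B$. An equilibrium $t$ has $\rho(t)\le r_h\le\rho(0+)$, so
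$\rho=r_h$ throughout $(0,t]$. Every point of $(0,\min\{t,1\})$ is then an
equilibrium, and the game is exceptional. This proves (1).

For (2), note that $\tau_B\to1$ as $B\to\infty$. For large $n$ we therefore have
$B_n>1$ and $\tau<\tau_{B_n}$. Such a game is not exceptional, and (1) applies.
\end{proof}

The forms of equilibrium in Theorems 2 and 4 of \cite{AKS} can be read off from
\eqref{eq:eq} and $\rho\le\rho(2)=1$. A cheap price means $r_l>1$, so $t=2$. A
moderate price means $r_l<1<r_h$, so $1\le t<2$.

\subsection{Proofs for large markets}\label{sec:largeproof}

Here $\tau>p_l$, so $r_l<1$. By \eqref{eq:eq}, every equilibrium has $t<2$ and
$\rho(t)\ge r_l$. Write $x=\Pr(C\ge B\mid H)$ and $y=\Pr(C\ge B\mid L)$. For
$q\in(0,1)$, define $t_q\in(0,2)$ by $b(t_q)=q$. Then $a(t_q)>q$, and $t_q>1$
exactly when $q>1-p$. Along a sequence of games, $\rho_n$ denotes the function
$\rho$ of the $n$th game and $t_n$ its equilibrium.

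\begin{lemma}\label{lem:lln}
If $B_n/n\to q\in(0,1)$, then $\liminf t_n\ge t_q$, and in equilibrium $x\to1$
and $\varphi(a)\to1$. If also $q>1-p$, then $t_n>1$ and $\rho_n(t_n)=r_l$ for
large $n$.
\end{lemma}

\begin{proof}
Take any $t<t_q$ so close to $t_q$ that $b(t)<q<a(t)$. By the law of large
numbers, $\rho_n(t)\to0$. Since $\rho_n(t_n)\ge r_l>0$, Lemma~\ref{lem:rho} gives
$t_n>t$ for large $n$. Then $a(t_n)>a(t)>q$, so $x$ and $\varphi(a)$ tend to $1$.
The last claim follows from $t_q>1$ and \eqref{eq:eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:correct}]
Put $D=\mu-(1-\mu)r_l$. Then $\theta^*=1-\mu+D$, and $D\ge0$ if and only if
$\tau\ge1-p$. Also $\theta=1-\mu+\mu x-(1-\mu)y$.

As in \cite{AKS}, we use that one player is rarely pivotal. A binomial variable
of variance $v>0$ has no atom larger than $v^{-1/2}$.\footnote{On $[-\pi,\pi]$
the characteristic function of $\Bin(m,b)$ has modulus
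$(1-4b(1-b)\sin^2(u/2))^{m/2}\le e^{-2vu^2/\pi^2}$. Fourier inversion then bounds
each atom by $\sqrt{\pi/(8v)}$.}
If $1\le t<2$, then $1-p\le b<1$, so for $n\ge2$ and every $B$,
\begin{equation}\label{eq:pivot}
0\le\varphi(b)-y=(1-b)\Pr(\Bin(n-1,b)=B-1)\le\varepsilon_n,
\qquad\varepsilon_n=\frac1{\sqrt{(n-1)\delta}}.
\end{equation}

(1) By Lemma~\ref{lem:lln}, $x\to1$ and $\varphi(b)\to r_l$. By
\eqref{eq:pivot}, $y\to r_l$. Thus $\theta\to\theta^*$.

(2) We claim that every equilibrium has $y\ge r_lx-\varepsilon_n$. If $t\ge1$,
this follows from \eqref{eq:pivot} and $\varphi(b)\ge r_l\varphi(a)\ge r_lx$. If
$t<1$, count the collected pledges in each state:
\[
n\,a\,\varphi(a)=x\,E[C\mid C\ge B,H],\qquad
n\,b\,\varphi(b)=y\,E[C\mid C\ge B,L].
\]
By Lemma~\ref{lem:tilt} with $g(j)=j$, the first conditional expectation is at
least the second. So $y/x\ge(b/a)\rho=\delta r_h>r_l$, which proves the claim.
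When $D\ge0$, the claim gives
$\theta\le1-\mu+Dx+\varepsilon_n\le\theta^*+\varepsilon_n$ for every $B$. Part
(1) gives the matching lower bound.

(3) Let $B=n$, so that $\rho=c^{n-1}$ with $c=b/a$. For large $n$ we have
$\rho(1)=\delta^{n-1}<r_l$, so the equilibrium has $1<t<2$ and $c^{n-1}=r_l$. In
particular $n(1-c)\to-\log r_l$. For $t\ge1$ we have $1-a=\delta(1-b)$, which
rearranges to $1/a=1+\frac{\delta}{1-\delta}(1-c)$. Hence
\[
x=a^n\to x^*:=r_l^{\delta/(1-\delta)}<1,\qquad y=c^nx\to r_lx^*.
\]
So $\theta(n,n)\to1-\mu+Dx^*$, which exceeds $\theta^*$ when $D<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:part}]
We have $R_1=\mu+(1-\mu)r_l$ and $R_2=\mu p+(1-\mu)(1-p)\min\{1,r_h\}$. By
symmetry, $R$ is the probability that a given player makes a pledge and it is
collected:
\[
R=\varphi(a)\,\big(\mu a+(1-\mu)\,b\,\rho\big).
\]
If $t>1$, then $\rho=r_l$, so $R\le R_1$. If $t\le1$, then $a\le p$, $b\le1-p$
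and $\rho\le\min\{1,r_h\}$, so $R\le R_2$. This proves the upper bound for every
$n$ and $B$.

For the lower bound take $B_n=\lceil qn\rceil$ with $q\in(0,1)$. By
Lemma~\ref{lem:lln},
\[
\liminf_nR(n,B_n)\ge\mu\,a(t_q)+(1-\mu)\,q\,\liminf_n\rho_n(t_n).
\]
If $q>1-p$, then $\rho_n(t_n)=r_l$ for large $n$, and the right side tends to
$R_1$ as $q\uparrow1$. If $q<1-p$, then $\rho_n(1)\to1$ by the law of large
numbers. By \eqref{eq:eq} and Lemma~\ref{lem:rho},
$\rho_n(t_n)\ge\min\{r_h,\rho_n(1)\}$. So the right side is at least
$\mu\,a(t_q)+(1-\mu)\,q\min\{1,r_h\}$, which tends to $R_2$ as $q\uparrow1-p$.
\end{proof}

\end{document}
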